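\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\setD}{\mathbb{D}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The Neumann ovaloid by Fourier coefficients]
{The four--dimensional Neumann ovaloid by Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which homogeneous solid in $\setR^4$ attracts exterior points exactly as a
pair of equal point-masses does? Karp and Lundberg answered this with an
integral formula for the conformal map onto the profile of the solid. We give
a short direct proof of their formula. One family of test functions, inserted
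in the quadrature identity, shows that the squared height of the profile,
multiplied by an explicit weight, has only three terms in its Fourier series.
The formula follows by factoring a quadratic polynomial. The proof needs no
Schwarz function, no analytic continuation and no regularity of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $\Omega\subset\setR^n$ is a \emph{quadrature domain} for a
measure $\mu$, compactly supported in $\Omega$, when
$\int_\Omega u\,dV=\int u\,d\mu$ for every integrable harmonic function $u$
in $\Omega$. A single point-mass gives a ball. Existence theorems cover much
more general measures \cite{Gustafsson,Sakai}, but for $n>2$ the domain can
seldom be written down; examples in $\setR^4$ appear in \cite{EL,Karp,KL}.

\subsection{Neumann's oval}

In the plane, two sufficiently heavy equal masses produce the oval of
C.~Neumann, the image of the unit disk $\setD$ under a map
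$Cw/(1-b^2w^2)$; see \cite[Ch.~3]{Shapiro}. More generally, a simply
connected planar quadrature domain for finitely many point-masses has a
rational Riemann map \cite{AS,Davis}. One classical way to see this is to
transplant polynomials from the disk and use them as test functions. We carry
that idea over to four dimensions.

\subsection{The ovaloid in four dimensions}

Let $A,\epsilon>0$, and let $e_1,\dots,e_4$ be the standard basis of
$\setR^4$. The \emph{Neumann ovaloid} is the bounded domain $\Omega$
containing $\pm\epsilon e_1$ for which
\begin{equation}\label{eq:QF}
\int_\Omega u\,dV=\pi^2A\,\{u(-\epsilon e_1)+u(\epsilon e_1)\}
\end{equation}
whenever $u$ is harmonic and integrable in $\Omega$. As in \cite{KL}, the
setting is that $\Omega$ is the solid of revolution of a simply connected
domain $D\subset\setC$, symmetric about the real axis:
\[
\Omega=\{x:\ z\in D\},\qquad z=X+iY,\quad X=x_1,\quad
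Y=\sqrt{x_2^2+x_3^2+x_4^2}.
\]

\begin{thm}[Karp and Lundberg \cite{KL}]\label{thm:main}
Let $\Omega\subset\setR^4$ be the Neumann ovaloid \eqref{eq:QF}, with profile
$D$, and let $f:\setD\to D$ be the conformal map normalized by $f(0)=0$,
$f'(0)>0$. There are constants $0<a<1$, $0<b<1$ and $C>0$ such that, for
$\zeta\in\setD$,
\begin{equation}\label{eq:conf}
f(\zeta)=\frac{C}{2\pi i}\int\limits_{\{|w|=1\}}\frac{1}{w-\zeta}\,
\frac{(w^2-1)\sqrt{(w^2+a^2)(1+a^2w^2)}}{(w^2-b^2)(1-b^2w^2)}\,dw .
\end{equation}
\end{thm}

\begin{rem}
The square root is the branch that is analytic near the unit circle and
positive at $w=1$. On the circle it equals $w\,|1+a^2w^2|$.
\end{rem}

The only earlier proof known to us is that of \cite{KL}, which follows the
method of Eremenko and Lundberg \cite{EL}. It converts \eqref{eq:QF} into a
free boundary problem, reduces this to a planar Cauchy problem, and solves the
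latter with the Schwarz function of $\partial D$. The singularities of the
solution are then used to continue $(f(w)-f(1/w))^2$ to a rational function
of degree eight, whose zeros are located by a case analysis.

We replace these steps by one application of Green's formula
(Lemma~\ref{lem:test}), which reads off Fourier coefficients of $(\im f)^2$
directly from \eqref{eq:QF}. As in \cite{EL,KL}, Cauchy's formula then
recovers $f$ from $\im f$. The Newtonian potential enters only to decide one
sign, through the maximum principle (Lemma~\ref{lem:sign}).

Section~\ref{sec:prelim} collects standard facts, with proofs.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In
Section~\ref{sec:sign}, which is not needed for the proof, we explain why the
sign requires an argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{The conformal map}

The profile $D$ is symmetric about the imaginary axis as well. This is a
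consequence of the uniqueness of $\Omega$, as in \cite{KL}; a direct proof is
in Remark~\ref{rem:sym}. By uniqueness of the normalized map,
$f(\ol w)=\ol{f(w)}$ and $f(-w)=-f(w)$. Being injective with $f'(0)>0$, the
map $f$ is therefore increasing along each of the two axes, and $\im f(w)$
has the sign of $\im w$. We define $b\in(0,1)$ by $f(\pm b)=\pm\epsilon$.

A bounded holomorphic function in $\setD$ has radial limits almost
everywhere, and is their Cauchy integral and their Poisson integral
\cite[Ch.~1--3]{Duren}. Set
\[
v(\theta)=\im f(e^{i\theta}).
\]
This function is bounded and odd, and satisfies $v(\theta+\pi)=-v(\theta)$
and $v(\theta)\sin\theta\ge0$. Since $f(0)=0$, the boundary function $\ol f$
has only negative frequencies, so its Cauchy integral vanishes in $\setD$. As
$f-\ol f=2iv$, we have
\begin{equation}\label{eq:Cauchy}
f(\zeta)=\frac1{2\pi i}\int\limits_{\{|w|=1\}}\frac{2i\,v(\theta)}{w-\zeta}\,dw,
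\qquad w=e^{i\theta}.
\end{equation}
Thus it is enough to find $v$.

\subsection{Axially symmetric harmonic functions}

The following device goes back at least to Fueter \cite{Fueter}; it is also
the reason that dimension four is special in \cite{EL,Karp,KL}. If $\psi$ is
holomorphic in $D$ and real on the real axis, then
\[
u_\psi(x)=\frac{\im\psi(z)}{Y}
\]
is harmonic in $\Omega$, with value $\psi'(X)$ on the axis. Indeed, on
functions of $X$ and $Y$ the Laplacian of $\setR^4$ acts by
$u\mapsto Y^{-1}(\partial_X^2+\partial_Y^2)(Yu)$. Near a point $c$ of the
axis, the Taylor series of $\psi$ expands $u_\psi$ uniformly in the harmonic
polynomials $\im (z-c)^k/Y$.

In cylindrical coordinates $dV=4\pi Y^2\,dX\,dY$ on the upper half of $D$.
Hence, if $\psi$ is integrable over $D$, then $u_\psi$ is integrable over
$\Omega$ and
\begin{equation}\label{eq:cyl}
\int_\Omega u_\psi\,dV=2\pi\int_D Y\im\psi\;dX\,dY .
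\end{equation}
This formula remains valid when $\psi$ has a simple pole at $0$. Note that
$u_{1/z}=-|x|^{-2}$.

\subsection{The potential at the origin}

The next inequality is known, and the argument is the usual one for measures
carried by a hyperplane; compare \cite[\S4.1]{GS}.

\begin{lem}\label{lem:sign}
The number
$\displaystyle \kappa=\frac{2\pi^2A}{\epsilon^2}-\int_\Omega\frac{dV}{|x|^2}$
is positive.
\end{lem}

\begin{proof}
We have $\kappa=U(0)$, where
\[
U(x)=\frac{\pi^2A}{|x-\epsilon e_1|^2}+\frac{\pi^2A}{|x+\epsilon e_1|^2}-N(x),
\qquad N(x)=\int_\Omega\frac{dV(\xi)}{|x-\xi|^2}.
\]
The Newtonian potential $N$ is $C^1$ in $\setR^4$, is even in $x_2$, and
satisfies $\Delta N=-4\pi^2\chi_\Omega$. For $x\notin\Omega$, the kernel and
its $x_2$-derivative are admissible in \eqref{eq:QF}, so
$U=\partial_2U=0$ outside $\Omega$.

The function $\partial_2U$ is harmonic in $\Omega^+=\Omega\cap\{x_2>0\}$,
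which is connected because the upper half of $D$ is. It tends to $0$ at
boundary points with $x_2>0$. At boundary points with $x_2=0$ its upper limit
is at most $0$, since $\partial_2U<-\partial_2N$ in $\Omega^+$ and
$\partial_2N=0$ at those points. It is not constant, being unbounded near
$\epsilon e_1$. By the maximum principle, $\partial_2U<0$ in $\Omega^+$.
So $U(te_2)$ is non-increasing for $t\ge0$, strictly decreasing for small
$t$, and zero for large $t$. Hence $U(0)>0$.
\end{proof}

\begin{rem}\label{rem:sym}
This proof does not use the symmetry $x_1\mapsto-x_1$, and in fact yields it.
Starting from any point of $\Omega$, rotated so that $x_2\ge 0$, the last
step gives $\Omega=\{U>0\}$. Let $\widetilde U\ge0$ be the mirror image of
$U$. The difference $U-\widetilde U$ is continuous, subharmonic in $\Omega$
and non-positive outside $\Omega$, so $U\le\widetilde U$. Reflecting gives
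$U=\widetilde U$.
\end{rem}

\section{Construction of the conformal map}\label{sec:main}

We choose test functions that vanish at both nodes.

\begin{lem}\label{lem:test}
If $q$ is a polynomial with real coefficients that is divisible by
$(w^2-b^2)^2$, then
\begin{equation}\label{eq:test}
\int_{-\pi}^{\pi}v(\theta)^2\re q(e^{i\theta})\,d\theta=-\frac{\kappa}{\pi}\,q(0).
\end{equation}
\end{lem}

\begin{proof}
Define $\varphi$ in $D$ by
\[
\varphi(z)\,dz=q(w)\,\frac{dw}{w},\qquad z=f(w).
\]
This function is real on the real axis and has $\varphi'(\pm\epsilon)=0$, and
$\psi=\varphi-q(0)/z$ is holomorphic in $D$. It is integrable, since
$\int_D|\varphi|=\int_\setD|qf'/w|$ and $f'\in L^2(\setD)$, the area of $D$
being finite. So \eqref{eq:QF} applies to $u_\psi=u_\varphi+q(0)|x|^{-2}$,
whose value at each node is $q(0)/\epsilon^2$. The result is
\[
\int_\Omega u_\varphi\,dV=\kappa\,q(0).
\]

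The form $\im(\varphi\,dz)$ is closed, so the differential of
$Y^2\im(\varphi\,dz)$ is $-2Y\im\varphi\;dX\wedge dY$. Apply Green's formula
in $D_r=f(\{|w|<r\})$, $r<1$. The origin contributes nothing, because
$Y^2\varphi=O(|z|)$ there. On $\partial D_r$ we have
$\im(\varphi\,dz)=\re q\,d\theta$, and therefore
\[
2\int_{D_r}Y\im\varphi\;dX\,dY
=-\int_{-\pi}^{\pi}\bigl(\im f(re^{i\theta})\bigr)^2\re q(re^{i\theta})\,d\theta .
\]
As $r\to1$, the left side tends to $\kappa q(0)/\pi$ by \eqref{eq:cyl}, and
bounded convergence on the right gives \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Throughout, $w=e^{i\theta}$. Put
\[
T(\theta)=v(\theta)^2\,|1-b^2w^2|^4 .
\]
For $n\ge4$ we apply Lemma~\ref{lem:test} to
\[
q(w)=w^{n-4}(w^2-b^2)^2(1-b^2w^2)^2,
\]
which equals $e^{in\theta}|1-b^2w^2|^4$ on the circle. This gives
\begin{equation}\label{eq:Fourier}
\int_{-\pi}^{\pi}T(\theta)\cos n\theta\,d\theta=
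\begin{cases}-\kappa b^4/\pi,& n=4,\\ 0,& n>4.\end{cases}
\end{equation}
As $T$ is even and has period $\pi$, it agrees almost everywhere with a sum
$c_0+c_2\cos2\theta+c_4\cos4\theta$, and $c_4<0$ by Lemma~\ref{lem:sign}. In
other words, \emph{$T$ is a quadratic polynomial in $\cos2\theta$ with
negative leading coefficient}. In particular, after a change on a null set,
$v$ is continuous on $(0,\pi)$.

We next note that $T(\pi/2)>0$ and $T(0)=0$. The first holds because
$\im f(ir)$, which is positive and increasing in $r$, is the Poisson integral
of $v$ and so tends to $v(\pi/2)$. For the second, the real part of
\eqref{eq:Cauchy} at $\zeta=r\in(0,1)$ reads
\[
f(r)=\frac1\pi\int_{-\pi}^{\pi}\frac{r\,v(\theta)\sin\theta}{|1-re^{i\theta}|^2}\,d\theta .
\]
The integrand is non-negative and $f$ is bounded. By Fatou's lemma
$v(\theta)\cot(\theta/2)$ is integrable, which forces $T(0)=0$.

Consequently
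\[
T(\theta)=(1-\cos2\theta)(\alpha+\beta\cos2\theta),\qquad \alpha>\beta>0 .
\]
Define $a\in(0,1)$ by $a^2+a^{-2}=2\alpha/\beta$, and let $C=\sqrt\beta/a$.
Then $T(\theta)=C^2\sin^2\theta\,|1+a^2w^2|^2$. Since $v(\theta)\sin\theta\ge0$,
\[
2i\,v(\theta)=2iC\sin\theta\,\frac{|1+a^2w^2|}{|1-b^2w^2|^2}
=C\,\frac{(w^2-1)\cdot w\,|1+a^2w^2|}{(w^2-b^2)(1-b^2w^2)} .
\]
Substituting this in \eqref{eq:Cauchy} gives \eqref{eq:conf}.
\end{proof}

\section{The sign of \texorpdfstring{$a^2$}{a squared}}\label{sec:sign}

The coefficient of $\cos4\theta$ in $T$ is $-C^2a^2/2$, so
\eqref{eq:Fourier} gives
\[
\frac{\pi^2C^2a^2}{2b^4}=\frac{2\pi^2A}{\epsilon^2}-\int_\Omega\frac{dV}{|x|^2}.
\]
Thus $a^2$ is positive precisely because, at the origin, the potential of the
two masses exceeds that of the solid.

In \cite{KL} this sign is deduced from the statement that the rational
continuation $g$ of $(f(w)-f(1/w))^2$ is non-negative on the real axis. The
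reality of $f$ gives this near $w=\pm1$, but it does not suffice on the whole
axis. To see why, replace $a^2$ in \eqref{eq:conf} by $-t$, where
$0<t<b^2$ and $b$ is small. The resulting function is real and odd. It is
close to $C\zeta$ in a neighborhood of $\ol{\setD}$, hence univalent there.
Its $g$ has the same four double poles, and yet $g(0)=-C^2t/b^4<0$.
Lemma~\ref{lem:sign} supplies the information that excludes this case.

\end{document}
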